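\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\PM}{\mathcal{PM}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Hk}{\mathcal{H}}
\newcommand{\Om}{\Omega}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\cond}{cond}

\title{Global convergence of the randomized Implicitly Restarted Arnoldi
method with exact shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

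\begin{document}
\maketitle

\noindent\textbf{Abstract.}
We prove that the randomized Implicitly Restarted Arnoldi method (rIRA) with
exact shifts converges for general non-symmetric matrices, from every starting
vector with a component along the wanted eigenvalue, once the number $k$ of
retained Ritz values and the number $p$ of shifts exceed explicit thresholds.
Nothing is assumed about the shifts, and the distortion of the sketch enters
only through its logarithm. Deterministic IRA is a special case. For
eigenvalues of largest modulus, examples show that the threshold on $k$ is
asymptotically sharp and that the threshold on $p$ is sharp up to a constant
factor. We also show that, for every $k$ and $p$, IRA converges to wrong
eigenvalues of some normal matrix for an open set of starting vectors.

\section{Introduction}

Given a large non-symmetric matrix $A$ of order $n$, we seek a few solutions of
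\begin{equation}
  Au=\lambda u,\qquad u\neq0 .
\end{equation}
Sorensen's Implicitly Restarted Arnoldi method (IRA) \cite{Sor} does this with
bounded storage. Each cycle builds a Krylov subspace of dimension $m=k+p$,
retains $k$ Ritz values, and filters the starting vector with a polynomial
having $p$ roots, called shifts. The usual choice, known as exact shifts, is to
take the $p$ discarded Ritz values. De Damas and Grigori \cite{dDG} introduced
the randomized version rIRA, in which inner products are computed from sketches
$\Om x$ of the vectors. A Krylov--Schur formulation is given in \cite{dDG2}.

The convergence theorem of \cite[Section 5.3]{dDG}, like its deterministic model
in \cite{Sor}, concerns fixed shifts. It assumes that one filter polynomial,
larger on the wanted eigenvalues than on all the others, is applied in every
cycle. It concludes that the product $\pi_i$ of the first $k$ subdiagonal
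entries of the Hessenberg matrix decays geometrically. The algorithm as it is
run, with exact shifts, is not covered.

For exact shifts without sketching, convergence is known for symmetric matrices
\cite{Sor,Ais}. Carden \cite{Car} gave sufficient conditions for a class of
non-symmetric matrices with one simple normal wanted eigenvalue. The general
bounds of \cite{Leh,BER,BES} depend on the shifts, whose location has been hard
to control; see \cite[Section 3.2]{ELM} and \cite[Section 3.3]{Sim}. Indeed,
Embree \cite{Emb} showed that an exact shift can coincide with a wanted
eigenvalue, and Duintjer Tebbens and Meurant \cite{DM} showed that the spectrum
alone puts no constraint on the Ritz values. Sketching adds a difficulty, since
Ritz values can then leave the numerical range. Grigori, Kressner, Shao and
Simunec \cite{GKSS} modify the method to recover the deterministic Ritz values.
Zhou and Tisseur \cite{ZT} study the perturbation of Ritz values on a fixed
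subspace. G\"uttel, Liu and Nyman \cite{GLN} analyze a restarted sketched
harmonic method for Stieltjes functions of positive real matrices. We know of no
global convergence theorem for exact shifts and general matrices, with or
without sketching.

Such a theorem is the subject of this article. We describe it here for
eigenvalues of largest modulus. Fix $\rho>0$, let
$\kappa=\sqrt{(1+\varepsilon)/(1-\varepsilon)}$ be the distortion of the sketch
on the Krylov subspaces, and put
\begin{equation}\label{eq:Jdisc}
  J=\log\kappa+\frac1{2\pi}\int_0^{2\pi}
  \log\big\lVert(I-\rho^{-1}e^{-\ii t}A)^{-1}\big\rVert\,dt
  +\sum_{|\lambda_j|>\rho}\log\frac{|\lambda_j|}{\rho},
\end{equation}
where the $\lambda_j$ are the roots of the minimal polynomial of $A$. Let
$\lambda$ be a simple eigenvalue with $\delta=\log(|\lambda|/\rho)>0$. We show
that if
\begin{equation}\label{eq:thresholds}
  k\ge\frac{2J}{\delta}\qquad\text{and}\qquad
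  p>\Big(1+\frac{2.2}{\delta}\Big)\frac J\delta ,
\end{equation}
then, for every starting vector with a component along $\lambda$, a retained
Ritz value converges to $\lambda$. Moreover, both $\pi_i$ and the distance from
the eigenvector to the retained subspace are $O(\gamma^i)$, where
\begin{equation}
  \gamma=e^{(1+2.2/\delta)J}\,(\rho/|\lambda|)^p<1
\end{equation}
(see Corollary~\ref{cor:LM}). Any $\varepsilon<1$ is allowed. The general
statement, Theorem~\ref{th:main}, also covers defective eigenvalues and other
selection rules, such as largest real part or smallest modulus.

One would like to remove conditions \eqref{eq:thresholds}, at least for almost
every starting vector. We show that this is impossible, even for normal matrices
and without sketching. The order $J/\delta^2$ for $p$ is necessary, however
large $k$ is (see Theorem~\ref{th:fail}). The order $J/\delta$ for $k$ is also
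needed to handle every starting vector, however large $p$ is (see
Proposition~\ref{prop:k}).

Several ingredients are classical. That orthogonal polynomials have boundedly
many zeros away from the support of the measure goes back to Widom \cite{Wid}.
Up to $\log\kappa$, the quantity \eqref{eq:Jdisc} is the characteristic of the
resolvent studied by O.~Nevanlinna \cite{Nev}. Our proof uses what is known in
Pad\'e theory as the function of the second kind. The new step is an inequality
between consecutive residuals that telescopes over the restarts.

We proceed as follows. Section~\ref{sec:prelim} describes rIRA in terms of
polynomials and recalls some potential theory. Section~\ref{sec:one} analyzes
one randomized Arnoldi factorization. Section~\ref{sec:conv} contains the
convergence theorem and discusses the size of the sketch.
Section~\ref{sec:sharp} gives the counterexamples. Arithmetic is exact
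throughout.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}

We work in $\C^n$ with the Euclidean norm and the induced matrix norm. We write
$\K_j(A,v)=\operatorname{span}\{v,Av,\dots,A^{j-1}v\}$, and $\PM_j$ is the set
of monic polynomials of degree $j$. Roots are counted with multiplicity. The
minimal polynomial of $A$ is $\alpha$. For two subspaces,
$\gap(\X,\mathcal V)=\max\{\dist(x,\mathcal V):x\in\X,\ \norm x=1\}$.
The integers $k,p\ge1$ are fixed and $m=k+p$.

\subsection{The rIRA method with exact shifts}

Ritz values are ranked by a continuous function $\sigma:\C\to\mathbb R$, for
instance $|z|$, $\operatorname{Re}z$ or $-|z|$. Cycle $i\ge1$ starts from a
vector $v_{i-1}$ and uses a sketching matrix $\Om_i$, which may be the same in
all cycles. By \cite[Sections 5.1 and 5.2]{dDG}, the cycle has the following
effect.
\begin{enumerate}
\item It computes the characteristic polynomial $\chi_i$ of the Hessenberg
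matrix. This is the minimizer of $\norm{\Om_i q(A)v_{i-1}}$ over $q\in\PM_m$,
and its roots are the Ritz values.
\item It factors $\chi_i=\phi_i\psi_i$. The $k$ roots of $\phi_i\in\PM_k$ are
those with the largest values of $\sigma$, ties being broken arbitrarily. The
$p$ roots of $\psi_i$ are the shifts.
\item It sets $v_i=\psi_i(A)v_{i-1}$ and retains the subspace $\K_k(A,v_i)$.
\end{enumerate}
Scaling $v_i$ changes nothing, so we do not normalize it. With
$\Psi_i=\psi_1\cdots\psi_i$ we have
\begin{equation}\label{eq:ri}
  v_i=\Psi_i(A)v_0,\qquad r_i:=\chi_i(A)v_{i-1}=\phi_i(A)v_i .
\end{equation}
We also set $\phi_0=\Psi_0=1$ and $r_0=v_0$. By \cite[Section 5.3]{dDG}, the
product $h_{2,1}\cdots h_{k+1,k}$ for the factorization retained by cycle $i$ is
\begin{equation}\label{eq:pi}
  \pi_i=\min_{q\in\PM_k}\norm{\Om_iq(A)v_i}\,/\,\norm{\Om_iv_i}.
\end{equation}
If $\dim\K_{m+1}(A,v_{i-1})\le m$, cycle $i$ breaks down and returns an
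invariant subspace containing $v_{i-1}$.

\subsection{Sketching}

A matrix $\Om$ is an $\varepsilon$-embedding of a subspace, $0\le\varepsilon<1$,
if $(1-\varepsilon)\norm x^2\le\norm{\Om x}^2\le(1+\varepsilon)\norm x^2$ on
that subspace. We need less than this.

\begin{definition}
Let $\kappa\ge1$. Cycle $i$ is \emph{$\kappa$-admissible} if it does not break
down, $\Om_i$ is injective on $\K_{m+1}(A,v_{i-1})$, and
\begin{equation}\label{eq:adm}
  \norm{r_i}\le\kappa\min_{q\in\PM_m}\norm{q(A)v_{i-1}} .
\end{equation}
\end{definition}

If $\Om_i$ is an $\varepsilon$-embedding of $\K_{m+1}(A,v_{i-1})$, the
minimality of $\chi_i$ gives \eqref{eq:adm} with
$\kappa=\sqrt{(1+\varepsilon)/(1-\varepsilon)}$. Deterministic IRA is the case
$\Om_i=I$, $\kappa=1$.

\subsection{Green's functions}

We refer to \cite[Chapter 4]{Ran} for the following facts. Let $D$ be a domain
of the Riemann sphere that contains $\infty$, and whose boundary $\Gamma$
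consists of finitely many disjoint analytic Jordan curves. Let $G(z,a)$ be its
Green's function, extended by $0$ for $a\notin D$, and let $\omega_z$ be the
harmonic measure on $\Gamma$ seen from $z\in D$. Put $g(a)=G(\infty,a)\ge0$.
Then $g(a)=\log|a|-\log\capa\Gamma+o(1)$ as $a\to\infty$. For $f\in\PM_j$, the
Poisson--Jensen formula reads
\begin{align}
  \int\log|f|\,d\omega_\infty&=j\log\capa\Gamma+\sum_{f(a)=0}g(a),
  \label{eq:PJinf}\\
  \int\log|f|\,d\omega_z&=\log|f(z)|-jg(z)+\sum_{f(a)=0}G(z,a),
  \label{eq:PJ}
\end{align}
the second identity holding at finite $z\in D$ with $f(z)\ne0$.

One should think of $\Gamma$ as enclosing the unwanted eigenvalues. We define
\begin{equation}\label{eq:J}
  J=\log\kappa+\int\log\big(\capa\Gamma\cdot\norm{(\zeta I-A)^{-1}}\big)\,
  d\omega_\infty(\zeta)+\sum_{\alpha(a)=0}g(a).
\end{equation}
This number is finite even if $\Gamma$ meets the spectrum, since logarithmic
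singularities are integrable. For $D=\{|z|>\rho\}$ we have
$g(z)=\log^+(|z|/\rho)$ and $\capa\Gamma=\rho$, so that \eqref{eq:J} becomes
\eqref{eq:Jdisc}.

The wanted region is a set $U=\{z\in\C:\sigma(z)>t\}$ contained in $D$, and we
put $\tau=\inf_Ug$. For $\lambda\in U$, let $\Hk=\Hk(\lambda)$ be the smallest
constant such that
\begin{equation}\label{eq:H}
  \omega_\lambda\le\Hk\,\omega_\infty
  \qquad\text{and}\qquad
  G(\lambda,\mu)\le\Hk\,g(\mu)\quad\text{for all }\mu\in\C\setminus U .
\end{equation}
It depends only on $D$, $U$ and $\lambda$, and it is finite. To see this, take a
domain $D'$ containing $\lambda$ and $\infty$ whose closure lies in $D$.
Harnack's inequality in $D'$ gives the first bound, and the second one for
$\mu\notin D'$. For $\mu\in D'\setminus U$, $G(\lambda,\mu)$ is bounded and
$g(\mu)$ is bounded away from zero.

\section{Analysis of one randomized Arnoldi factorization}\label{sec:one}

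A single Ritz value can be badly placed. The next lemma shows that the total
displacement of the Ritz values, measured by $g$, is at most $J$, whatever the
starting vector and the Krylov dimension. It also compares the Arnoldi
polynomial with every other polynomial, pointwise on $\Gamma$.

\begin{lemma}\label{lem:one}
Let $\dim\K_{m+1}(A,v)=m+1$. Let $\chi\in\PM_m$ be such that $r=\chi(A)v$
satisfies $\norm r\le\kappa\min_{q\in\PM_m}\norm{q(A)v}$. There is a function
$b\ge0$ on $\Gamma$ such that
\begin{equation}\label{eq:budget}
  \int b\,d\omega_\infty+\sum_{\chi(\theta)=0}g(\theta)\le J
\end{equation}
and, for every nonzero polynomial $h$ of degree at most $m$,
\begin{equation}\label{eq:compare}
  \frac{|h(\zeta)|}{\norm{h(A)v}}\le e^{b(\zeta)}\,\frac{|\chi(\zeta)|}{\norm r}
  \qquad\text{for all but finitely many }\zeta\in\Gamma .
\end{equation}
\end{lemma}

\begin{proof}
Let $y\neq0$ be the component of $A^mv$ orthogonal to $\K_m(A,v)$, so that
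$\norm y=\min_{q\in\PM_m}\norm{q(A)v}$. The functional
$\ell(x)=y^*x/\norm y^2$ vanishes on $\K_m(A,v)$, satisfies $\ell(A^mv)=1$, and
has norm at most $\kappa/\norm r$. Define
\[
  F(z)=\ell\big((zI-A)^{-1}v\big).
\]
The Neumann series gives $F(z)=z^{-m-1}+O(z^{-m-2})$ at infinity. Hence
$F=Q/\alpha$, where $Q$ is a monic polynomial of degree $\deg\alpha-m-1$.

If $\deg h\le m$, the vector $(zI-A)^{-1}(h(z)I-h(A))v$ lies in $\K_m(A,v)$.
Therefore $h(z)F(z)=\ell\big((zI-A)^{-1}h(A)v\big)$, and
\begin{equation}\label{eq:hF}
  |h(z)F(z)|\le\kappa\,\norm{(zI-A)^{-1}}\,\frac{\norm{h(A)v}}{\norm r}.
\end{equation}
Outside the finitely many roots of $\alpha\chi Q$, set
\[
  b(\zeta)=\log\frac{\kappa\,\norm{(\zeta I-A)^{-1}}}{|\chi(\zeta)F(\zeta)|}.
\]
Taking $h=\chi$ in \eqref{eq:hF} shows that $b\ge0$, and for general $h$
inequality \eqref{eq:hF} is \eqref{eq:compare}. Finally, \eqref{eq:PJinf}
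applied to $\chi$, $Q$ and $\alpha$ gives
\[
  \int\log|\chi F|\,d\omega_\infty=-\log\capa\Gamma+\sum_{\chi(\theta)=0}g(\theta)
  +\sum_{Q(a)=0}g(a)-\sum_{\alpha(a)=0}g(a).
\]
Thus the left side of \eqref{eq:budget} equals $J-\sum_{Q(a)=0}g(a)\le J$.
\end{proof}

\section{Analysis of rIRA with exact shifts}\label{sec:conv}

\subsection{A global convergence result}

Let $\lambda\in U$ be an eigenvalue of $A$ with spectral projector $P$, and
assume $Pv_0\ne0$. Put $\X=\K_n(A,Pv_0)$ and $\nu=\dim\X$. This is the largest
invariant subspace for $\lambda$ that a Krylov method can reach from $v_0$
\cite{BER}. If $\lambda$ is simple, $\X$ is its eigenspace and $\nu=1$.

\begin{theorem}\label{th:main}
Assume that
\begin{equation}\label{eq:hyp}
  (k+1)\,\tau>J\qquad\text{and}\qquad
  \gamma:=e^{\Hk J-p\,g(\lambda)}<1 .
\end{equation}
There is a constant $C$, independent of $i$ and of the sketches, such that the
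following hold whenever cycles $1,\dots,i$ are $\kappa$-admissible.
\begin{enumerate}
\item[(a)] No shift of these cycles lies in $U$.
\item[(b)] $\gap\big(\X,\K_k(A,v_i)\big)\le C\,i^{\nu-1}\gamma^i$.
\item[(c)] For every unit left eigenvector $w$ associated with $\lambda$,
\[
  \frac{|w^*v_0|}{\norm{v_0}}\prod_{\phi_i(\theta)=0}e^{-G(\lambda,\theta)}
  \le\gamma^i .
\]
\item[(d)] If $\Om_i$ is an $\varepsilon$-embedding of $\K_{m+1}(A,v_{i-1})$,
then $\pi_i\le C\sqrt{\tfrac{1+\varepsilon}{1-\varepsilon}}\;\gamma^i$.
\end{enumerate}
If cycle $i+1$ breaks down, the invariant subspace it returns contains $\X$. If
all cycles are $\kappa$-admissible, every neighborhood of $\lambda$ contains at
least $\nu$ retained Ritz values for all large $i$.
\end{theorem}

\begin{proof}
The letter $C$ denotes constants that depend only on
$A,v_0,\lambda,k,p,\kappa,D$ and $U$. Let $b_j$ be the function given by
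Lemma~\ref{lem:one} for cycle $j\le i$.

\emph{Location of the shifts.} By \eqref{eq:budget} and \eqref{eq:hyp}, at most
$k$ roots of $\chi_j$ lie in $U$. They rank strictly above all the other roots,
so they are retained. This proves (a), and in particular $\Psi_i(\lambda)\ne0$.

\emph{Decay of the residuals.} Write $L(f)=\int\log|f|\,d\omega_\lambda$. We use
\eqref{eq:compare} in cycle $j$ with $h=\phi_{j-1}$, for which
$h(A)v_{j-1}=r_{j-1}$ by \eqref{eq:ri}. Taking logarithms and integrating
against $\omega_\lambda$ gives
\[
  \log\norm{r_j}-L(\phi_j)\le\log\norm{r_{j-1}}-L(\phi_{j-1})
  +L(\psi_j)+\int b_j\,d\omega_\lambda .
\]
By \eqref{eq:PJ}, then (a) and \eqref{eq:H}, and then \eqref{eq:budget},
\begin{align*}
  L(\psi_j)+\int b_j\,d\omega_\lambda
  &=\log|\psi_j(\lambda)|-pg(\lambda)+\sum_{\psi_j(\mu)=0}G(\lambda,\mu)
    +\int b_j\,d\omega_\lambda\\
  &\le\log|\psi_j(\lambda)|-pg(\lambda)+\Hk J .
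\end{align*}
We sum over $j=1,\dots,i$. The terms $L(\phi_j)$ telescope, and we obtain
\begin{equation}\label{eq:key}
  \norm{r_i}\le\gamma^i\,e^{L(\phi_i)}\,|\Psi_i(\lambda)|\,\norm{v_0}.
\end{equation}
By \eqref{eq:budget}, all Ritz values lie in the bounded set $\{g\le J\}$. Hence
$L(\phi_i)\le C$ and
\begin{equation}\label{eq:key2}
  \norm{r_i}\le C\gamma^i\,|\Psi_i(\lambda)| .
\end{equation}

\emph{Proof of (c) and (d).} If $\phi_i(\lambda)=0$, the product in (c) is zero.
Otherwise we insert $\norm{r_i}\ge|w^*r_i|=|\phi_i(\lambda)\Psi_i(\lambda)|\,
|w^*v_0|$ in \eqref{eq:key} and evaluate $L(\phi_i)$ by \eqref{eq:PJ}. This
gives (c). Next,
\[
  (A-\lambda I)^{\nu-1}Pv_i=\Psi_i(\lambda)(A-\lambda I)^{\nu-1}Pv_0\neq0,
\]
so $|\Psi_i(\lambda)|\le C\norm{v_i}$. Both $r_i$ and $v_i$ lie in
$\K_{m+1}(A,v_{i-1})$. Taking $q=\phi_i$ in \eqref{eq:pi} and using
\eqref{eq:key2} gives (d).

\emph{Proof of (b).} Fix $\Delta>0$ such that the disk $|z-\lambda|\le\Delta$
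lies in $U$ and contains no other eigenvalue. Consider the $k+1$ circles
centered at $\lambda$ with radii $\Delta(k+l)/(2k)$, $0\le l\le k$. Each root of
$\phi_i$ is closer than $\Delta/(4k)$ to at most one of them. So on one of these
circles, say $\mathcal C$, we have $|\phi_i|\ge(\Delta/4k)^k$. Also
$\norm{(zI-A)^{-1}}\le C$ on $\mathcal C$.

Let $x\in\X$ be a unit vector. Write $x=q(A)Pv_0$, where $\deg q<\nu$ and the
coefficients of $q$ are bounded by $C$. Let $e$ be the Taylor polynomial of
degree $\nu-1$ of $q/\Psi_i$ at $\lambda$. Since $(A-\lambda I)^\nu Pv_0=0$,
\begin{equation}\label{eq:e}
  e(A)Pv_i=x .
\end{equation}
The $ip$ roots of $\Psi_i$ are at distance at least $\Delta$ from $\lambda$.
Hence the Taylor coefficient of order $l$ of $\Psi_i(\lambda)/\Psi_i$ has
modulus at most $\binom{ip+l-1}{l}\Delta^{-l}$. It follows that
$|e|\le Ci^{\nu-1}/|\Psi_i(\lambda)|$ on $\mathcal C$. Now define
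\[
  f(s)=\frac1{2\pi\ii}\oint_{\mathcal C}\frac{\phi_i(z)-\phi_i(s)}{z-s}\,
  \frac{e(z)}{\phi_i(z)}\,dz .
\]
This is a polynomial of degree less than $k$, so $f(A)v_i\in\K_k(A,v_i)$. By
\eqref{eq:ri} and \eqref{eq:e},
\[
  f(A)v_i=x-\frac1{2\pi\ii}\oint_{\mathcal C}\frac{e(z)}{\phi_i(z)}\,
  (zI-A)^{-1}r_i\,dz .
\]
By \eqref{eq:key2}, the last term has norm at most $Ci^{\nu-1}\gamma^i$. This
proves (b).

\emph{The last two claims.} An invariant subspace containing $v_i$ contains $\X$
by \eqref{eq:e}, because $P$ is a polynomial in $A$. Finally, for $s$ outside
$\mathcal C$, Cauchy's theorem gives
\[
  f(s)=-\frac{\phi_i(s)}{2\pi\ii}\oint_{\mathcal C}
  \frac{e(z)}{(z-s)\phi_i(z)}\,dz .
\]
So $f$ is divisible by the factor of $\phi_i$ whose roots lie outside
$\mathcal C$. Thus $f(A)v_i$ lies in a subspace that does not depend on $x$, and
whose dimension is at most the number of roots of $\phi_i$ inside $\mathcal C$.
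Once the gap from $\X$ to this subspace is less than $1$, that number is at
least $\nu$. Since $\Delta$ can be taken arbitrarily small, the proof is
complete.
\end{proof}

The theorem applies simultaneously to all eigenvalues that satisfy
\eqref{eq:hyp}. The factor per matrix-vector product is
$\gamma^{1/p}=e^{-g(\lambda)+\Hk J/p}$. As $p$ grows it tends to
$e^{-g(\lambda)}$, the factor in the classical bounds for Arnoldi without
restarts \cite{BER}.

If $\nu=1$ and the disk $|z-\lambda|\le\Delta$ contains only one Ritz value, the
vector $f(A)v_i$ is a multiple of the corresponding Ritz vector, which therefore
converges at the rate $\gamma^i$. We do not claim that spurious Ritz values
disappear. If one of them also approaches $\lambda$, individual Ritz vectors may
fail to converge although the subspace does. Refined Ritz vectors are the
standard remedy \cite{JS}.

In real arithmetic conjugate pairs are not split, so some cycles retain $k+1$
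values and use $p-1$ shifts. The same proof applies, with $p-1$ in place of $p$
in \eqref{eq:hyp} and with the retained subspace in (b).

\subsection{Eigenvalues of largest modulus}

For a circle, the constant $\Hk$ can be computed.

\begin{corollary}\label{cor:LM}
Let $\sigma(z)=|z|$, let $J$ be given by \eqref{eq:Jdisc}, and let
$\delta=\log(|\lambda|/\rho)>0$.
\begin{enumerate}
\item[(a)] If $k+1>J/\delta$, the conclusions of Theorem~\ref{th:main} hold for
all $p$ above a bound that depends only on $k$, $J$ and $\delta$.
\item[(b)] Under \eqref{eq:thresholds} they hold with
$\gamma\le e^{(1+2.2/\delta)J-p\delta}<1$.
\end{enumerate}
\end{corollary}

\begin{proof}
Take $D=\{|z|>\rho\}$ and $U=\{|z|>\rho e^\tau\}$ with $0<\tau<\delta$. For
$|\mu|=\rho e^t$ with $0<t\le\tau$,
\[
  G(\lambda,\mu)=\log\frac{|\lambda\bar\mu-\rho^2|}{\rho|\lambda-\mu|}
  \le E(t):=\log\frac{\sinh((\delta+t)/2)}{\sinh((\delta-t)/2)},
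\]
the maximum being attained when $\mu/\lambda>0$. We have $E(0)=0$, and
$E'(t)=\sinh\delta/(\cosh\delta-\cosh t)$ is increasing. The Poisson kernel gives
$d\omega_\lambda/d\omega_\infty\le\coth(\delta/2)=E'(0)$. Hence
$\Hk\le E(\tau)/\tau$. For (a), choose any $\tau$ with $J/(k+1)<\tau<\delta$.
For (b), take $\tau=\delta/2$. Then
$E(\tau)=\log(1+2\cosh(\delta/2))\le\log3+\delta/2$, so $\Hk\le1+2.2/\delta$.
\end{proof}

As an illustration, let $A=W\diag(\lambda_1,\dots,\lambda_n)W^{-1}$ with the
moduli in decreasing order and $|\lambda_s|>|\lambda_{s+1}|>0$. Take
$\rho=|\lambda_s\lambda_{s+1}|^{1/2}$ and $\delta=\log(|\lambda_s|/\rho)$. Every
eigenvalue is at distance at least $\rho(1-e^{-\delta})\ge\rho/(1+1/\delta)$
from the circle, so
\begin{equation}
  J\le\log\big(\kappa\,\cond(W)\,(1+1/\delta)\big)
  +\sum_{j=1}^s\log\frac{|\lambda_j|}\rho .
\end{equation}
Conditions \eqref{eq:thresholds} then cover all of $\lambda_1,\dots,\lambda_s$.
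They involve neither $n$ nor the starting vector.

\subsection{Choice of the sketch}

With exact shifts, the Krylov subspaces depend on the sketches used earlier. The
oblivious embedding property, which concerns a fixed subspace, therefore does
not directly make the cycles admissible. We give two ways to obtain
admissibility.

Let $A$ and $v_0$ be real, let the method run in real arithmetic, and let
$\Om\in\mathbb R^{d\times n}$ have independent $\mathcal N(0,1/d)$ entries. We
use \cite[Theorem II.13]{DS}: on a fixed subspace of dimension $M\le d$, each of
the two bounds
\begin{equation}\label{eq:DS}
  \Big(1-\tfrac{\sqrt M+t}{\sqrt d}\Big)\norm x\le\norm{\Om x}\le
  \Big(1+\tfrac{\sqrt M+t}{\sqrt d}\Big)\norm x
\end{equation}
holds for all $x$ with probability at least $1-e^{-t^2/2}$.

\begin{proposition}\label{prop:sketch}
\begin{enumerate}
\item[(a)] Let one matrix $\Om$ be used in all cycles, with
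$d\ge8(k+Np+1)+16\log(2/\beta)$ and $0<\beta<1$. With probability at least
$1-\beta$, each of the first $N$ cycles that precedes a breakdown is
$3$-admissible.
\item[(b)] Let $m\ge16$ and $d\ge4m$. Accept cycle $i$ if the current matrix
$\Om$ is injective on $\K_{m+1}(A,v_{i-1})$ and
\begin{equation}\label{eq:test}
  \norm\Om_F\le2\sqrt n,\qquad\norm{r_i}\le4\norm{\Om r_i}.
\end{equation}
Otherwise draw a new $\Om$ and repeat the cycle from $v_{i-1}$. Every accepted
cycle is $8\sqrt n$-admissible, and each new draw is accepted with conditional
probability at least $1/2$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Whatever the shifts are, the Krylov subspaces of the first $N$ cycles lie in
$\K_{k+Np+1}(A,v_0)$, which does not depend on $\Om$. By \eqref{eq:DS} with
$t^2=2\log(2/\beta)$, we have $\frac12\norm x\le\norm{\Om x}\le\frac32\norm x$
on that subspace with probability at least $1-\beta$.

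(b) In an accepted cycle, every $q\in\PM_m$ satisfies
\[
  \norm{r_i}\le4\norm{\Om r_i}\le4\norm{\Om q(A)v_{i-1}}
  \le8\sqrt n\,\norm{q(A)v_{i-1}} .
\]
A new draw is independent of $v_{i-1}$. Since $\mathbb E\norm\Om_F^2=n$, the
first inequality in \eqref{eq:test} fails with probability at most $1/4$. Take
$t^2=2\log4$ in \eqref{eq:DS} and note that
$(\sqrt{m+1}+t)/\sqrt{4m}<3/4$ for $m\ge16$. Then $\norm{\Om x}\ge\norm x/4$ on
$\K_{m+1}(A,v_{i-1})$ with probability at least $3/4$.
\end{proof}

Part (a) concerns the algorithm of \cite{dDG} without any change. Since $C$ does
not depend on the sketch, accuracy $\eta$ in Theorem~\ref{th:main}(b) is reached
after a number $N=O(\log(1/\eta))$ of cycles that is fixed before $\Om$ is
drawn. Part (b) gives almost sure convergence, under \eqref{eq:hyp} with
$\kappa=8\sqrt n$, for the size $d=4m$ used in the experiments of \cite{dDG}.
The test is cheap, because $\norm{r_i}/\norm{\Om r_i}$ is the Euclidean norm of
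the last Arnoldi vector. We have not settled whether a single sketch with
$d=O(m)$ rows is enough for all cycles when no test is made.

\section{Sharpness of the conditions}\label{sec:sharp}

Throughout this section $\Om_i=I$, $\kappa=1$ and $\sigma(z)=|z|$. The examples
thus concern deterministic IRA.

\subsection{The number of retained Ritz values}

Following the idea of \cite{Emb,DM}, we prescribe the Ritz values so that a
shift hits the wanted eigenvalue. Here we also keep track of $J$.

\begin{proposition}\label{prop:k}
Let $k,p\ge1$, $\delta>0$ and $\rho=e^{1/k}$. There is a real matrix whose only
nonzero eigenvalue is $\lambda=\rho e^\delta$, which is simple, such that
\[
  J\le(k+2)\delta+\log\big(600(k+1)\big).
\]
For a suitable $v_0$ with $Pv_0\ne0$, one of the shifts of the first cycle is
$\lambda$, so that $Pv_i=0$ for all $i\ge1$.
\end{proposition}

\begin{proof}
Let $e_0,\dots,e_m$ be the canonical basis of $\mathbb R^{m+1}$, and define $S$
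by $Se_j=e_{j+1}$ for $j<m$ and $Se_m=0$. Put
\[
  \chi(z)=z^{p-1}(z-\lambda)(z^k-2\lambda^k),\qquad x=\chi(S)e_0,\qquad
  W=\big[e_0,\dots,e_{m-1},x/\norm x\big].
\]
Take $A=\diag(\lambda,W^{-1}SW)$ and $v_0=(1,e_0)$. If $\deg h<m$, then
$h(A)v_0=(h(\lambda),h(S)e_0)$ has last entry zero, while
$\chi(A)v_0=(0,\norm xe_m)$. Thus $\chi(A)v_0\perp\K_m(A,v_0)$, which means
$\chi_1=\chi$. The $k$ roots of $z^k-2\lambda^k$ are retained, and $\lambda$ is
a shift.

We have $\norm W\le2$, $\norm{W^{-1}}\le3\norm x$ and
$\norm x\le6\lambda^{k+1}\le6e^2e^{(k+1)\delta}$. For $\zeta=\rho e^{\ii t}$ we
have $\rho\norm{(\zeta I-S)^{-1}}\le\rho/(\rho-1)\le k+1$ and
$|\zeta-\lambda|\ge\rho|1-e^{\ii t}|$. Hence
\[
  \rho\norm{(\zeta I-A)^{-1}}\le36e^2(k+1)e^{(k+1)\delta}
  \max\big(1,|1-e^{\ii t}|^{-1}\big).
\]
The mean of $\log|1-e^{\ii t}|$ is zero, so the logarithm of the last factor has
mean at most $\log2$. The bound on $J$ follows from $72e^2<600$.
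\end{proof}

For fixed $\delta$ and $k\to\infty$, this example has $k\ge(1-o(1))J/\delta$.
The condition $k+1>J/\delta$ of Corollary~\ref{cor:LM}(a) is therefore
asymptotically sharp, even when a single eigenvalue lies outside the circle.

\subsection{The number of shifts}

The previous failure uses one particular starting vector. We now construct
failures that persist under perturbation of the starting vector. As in the work
on Forsythe's conjecture (see \cite{CST} and its references), we view a cycle as
a map acting on spectral weights. The idea is to put eigenvalues on a lemniscate
$|\psi|=c$, where the filter $\psi$ cannot tell them apart, and to show that IRA
then keeps choosing shifts close to the roots of $\psi$.

\begin{lemma}\label{lem:trap}
Let $\psi\in\PM_p$ and $c>0$ be such that $\psi^3-c^3$ has simple roots
$z_1,\dots,z_{3p}$. Let $\xi_1,\dots,\xi_k$ be distinct numbers with
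$|\psi(\xi_j)|>c$, each larger in modulus than all roots of $\psi$. Put
$\phi(z)=\prod_j(z-\xi_j)$ and $A=\diag(\xi_1,\dots,\xi_k,z_1,\dots,z_{3p})$.

For every neighborhood $\mathcal N$ of $\phi\psi$ in $\PM_m$, there is a
nonempty open set of starting vectors without zero entries for which IRA never
breaks down, $\chi_i\in\mathcal N$ for all $i$, and $\chi_i\to\phi\psi$.
Moreover, $\K_k(A,v_i)$ converges to the invariant subspace of
$\xi_1,\dots,\xi_k$.
\end{lemma}

\begin{proof}
By Newton's identities, if $\deg f<p$, the sum of $f$ over the roots of $\psi-w$
does not depend on $w$. If $\deg f<2p$, division of $f$ by $\psi$ shows that
this sum is affine in $w$. Over the three cube roots $w$ of $c^3$ we have
$\sum w^{-1}=\sum w^{-2}=0$. Therefore
\begin{equation}\label{eq:sums}
  \sum_l\frac{f(z_l)}{\psi(z_l)}=0\quad(\deg f<p),\qquad
  \sum_l\frac{f(z_l)}{\psi(z_l)^2}=0\quad(\deg f<2p).
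\end{equation}

\emph{Coordinates.} Index the entries of a vector $v$ by the eigenvalues. If
none of them is zero, there is no breakdown, and we set
\[
  s_j=|v(\xi_j)|^{-2},\qquad t_l=|\phi(z_l)v(z_l)|^2,\qquad
  u(q)=\sum_lt_l\,\psi(z_l)\overline{q(z_l)}\quad(\deg q<p).
\]
Let $|s|$ be the maximum norm of $s$, and let $|u|$ be any fixed norm of the
functional $u$, which depends linearly on $t$. Since $\psi=c^2/\bar\psi$ at each
$z_l$, the first identity in \eqref{eq:sums} gives $u=0$ at
$t=\mathbf 1=(1,\dots,1)$. All estimates below are uniform for $(s,t)$ near
$(0,\mathbf 1)$.

\emph{The shifts.} The Arnoldi polynomial $\chi\in\PM_m$ of $v$ is characterized
by $\chi(A)v\perp\K_m(A,v)$. With auxiliary unknowns $y_1,\dots,y_k$, this is
the square linear system
\[
  \chi(\xi_j)=s_jy_j,\qquad
  \sum_jy_j\overline{f(\xi_j)}
  +\sum_l\frac{t_l\,\chi(z_l)\overline{f(z_l)}}{|\phi(z_l)|^2}=0
  \quad(\deg f<m).
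\]
At $s=0$ the first equations force $\phi$ to divide $\chi$. Taking $f=\phi q$
then gives $\chi=\phi\psi_t$, where $\psi_t\in\PM_p$ is the orthogonal
polynomial for the weights $t_l$ at the points $z_l$. The remaining equations
determine $y$. So the system is nonsingular at $s=0$, and $\chi$ is a smooth
function of $(s,t)$ near $(0,\mathbf 1)$.

The orthogonality conditions give $\psi_t-\psi=O(|u|)$. The roots of $\phi$ are
larger in modulus than those of $\psi$, so the polynomial of the shifts is also
smooth in $(s,t)$. Writing it as $\psi+h$ with $\deg h<p$, we obtain
\begin{equation}\label{eq:h}
  \psi+h=\psi_t+O(|s|),\qquad h=O(|s|+|u|).
\end{equation}

\emph{One cycle.} We scale the next vector as $(\psi+h)(A)v/c$ and mark its
coordinates with $+$. Then
\[
  s_j^+=\frac{c^2s_j}{|(\psi+h)(\xi_j)|^2},\qquad
  t_l^+=t_l\Big|1+\frac{h(z_l)}{\psi(z_l)}\Big|^2 .
\]
Expanding the square, with all polynomials evaluated at $z_l$, gives
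\[
  u^+(q)=\sum_lt_l(\psi+h)\bar q
  +c^2\,\overline{\sum_lt_l\frac{hq}{\psi^2}}+O(\norm h^2).
\]
The first sum is $O(|s|)$ by \eqref{eq:h} and the orthogonality of $\psi_t$. The
second is $O(|t-\mathbf 1|\,\norm h)$ by \eqref{eq:sums}. Hence, on a small
enough neighborhood of $(0,\mathbf 1)$, there are $\beta<1$ and $C$ such that
\[
  |s^+|\le\beta|s|,\qquad|u^+|\le\beta|u|+C|s|,\qquad
  |t^+-t|\le C(|s|+|u|).
\]

\emph{Iteration.} As long as the iterates stay in this neighborhood,
$|s^{(i)}|\le\beta^i|s^{(0)}|$ and
$|u^{(i)}|\le\beta^i|u^{(0)}|+Ci\beta^{i-1}|s^{(0)}|$. The total displacement of
$t$ is thus $O(|s^{(0)}|+|u^{(0)}|)$. If $(s^{(0)},t^{(0)})$ is close enough to
$(0,\mathbf 1)$, the iterates therefore stay as close to this point as we wish,
and $s^{(i)},u^{(i)}\to0$. This is an open condition on $v_0$, and it gives the
claims on $\chi_i$. The scaled entries at the $z_l$ stay bounded, while those at
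the $\xi_j$ tend to infinity in modulus. Applying to $v_i$ the Lagrange
polynomials of the nodes $\xi_j$ gives the last claim.
\end{proof}

\begin{theorem}\label{th:fail}
\begin{enumerate}
\item[(a)] For all $k,p\ge1$ there is a normal matrix with a simple, strictly
dominant eigenvalue, and a nonempty open set of starting vectors, for which the
retained Ritz values converge to $k$ other eigenvalues.
\item[(b)] Let $0<\delta\le1/200$, $p\ge\delta^{-3}$, $k\ge1$ and $\rho=1$.
There is a normal matrix with distinct eigenvalues, one of them larger than
$e^\delta$, such that
\[
  p\ge\frac{J}{1300\,\delta^2},
\]
and such that, for a nonempty open set of starting vectors without zero entries,
IRA never breaks down and all Ritz values of all cycles lie in the open unit
disk.
\end{enumerate}
\end{theorem}

\begin{proof}
For (a), apply Lemma~\ref{lem:trap} with $\psi(z)=(z-1)^p$, $c=1$ and the
$\xi_j$ near $-3/2$. The dominant eigenvalue is $2$.

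For (b), we build a polynomial that is small at $x=e^\delta$ and not too large
on the unit circle. Put $\eta=20\delta\le1/10$, $a=1-\eta$,
$w_j=e^{2\pi\ii j/p}$ and $\mathcal I=\{j\in\mathbb Z:|2\pi j/p|\le\eta\}$. Then
$p\eta/\pi-1\le|\mathcal I|\le p\eta$. For $a<b\le1$, define the real monic
polynomial
\[
  \psi(z)=(z^p-a^p)\prod_{j\in\mathcal I}\frac{z-bw_j}{z-aw_j}.
\]
First take $b=1$. On the unit circle each quotient has modulus at most
$2/(1+a)\le e^\eta$, so $|\psi|\le2e^{p\eta^2}$ there. Next, $x-1\le\eta/10$ and
$x\le1.01$. For $j\in\mathcal I$ we have $y:=|1-w_j|^2\le\eta^2$, and so
\[
  \frac{|x-w_j|^2}{|x-aw_j|^2}=\frac{(x-1)^2+xy}{(x-a)^2+axy}
  \le\frac{0.01\eta^2+1.01y}{\eta^2+0.9y}\le0.6<e^{-1/2}.
\]
Since $p\delta\ge1$, this gives
$|\psi(x)|\le\exp\big(p\delta-5p\delta/\pi+1/4\big)<1$. By continuity we can fix
$b<1$ such that
\[
  |\psi(x)|<1,\qquad M:=\max_{|z|=1}|\psi(z)|\le3e^{400p\delta^2}.
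\]
All roots of $\psi$ have modulus at most $b$, and $M\ge1$ because $\psi$ is
monic.

Choose $c$ with $|\psi(x)|<c<1$ such that $\psi^3-c^3$ has simple roots. Since
$M>c$, there is $\xi_0$ with $b<|\xi_0|<1$ and $|\psi(\xi_0)|>c$. Take distinct
$\xi_1,\dots,\xi_k$ with the same two properties, within $(1-|\xi_0|)/2$ of
$\xi_0$. All roots of $\phi\psi$ lie in the open unit disk, so
Lemma~\ref{lem:trap} gives the claim on the Ritz values. Since $\psi(x)<c$ and
$\psi(+\infty)=+\infty$, the matrix has a real eigenvalue larger than $x$.

It remains to bound $J$. By Jensen's formula,
\[
  \sum_l\log^+|z_l|=\frac1{2\pi}\int_0^{2\pi}
  \log\big|\psi(e^{\ii t})^3-c^3\big|\,dt\le\log(2M^3)\le\log54+1200p\delta^2 .
\]
Let $Z=\{\xi_0,z_1,\dots,z_{3p}\}$. On the unit circle,
$\norm{(\zeta I-A)^{-1}}\le2/\dist(\zeta,Z)$. For $0<\varrho<1$, the part of the
circle where $\dist(\zeta,Z)<\varrho$ has normalized length at most $4p\varrho$.
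The integral in \eqref{eq:Jdisc} is thus at most
\[
  \log2+\int_0^1\min(1,4p\varrho)\,\frac{d\varrho}\varrho=\log(8ep).
\]
Altogether $J\le1200p\delta^2+\log(1200p)\le1300p\delta^2$, because
$p\delta^2\ge p^{1/3}\ge200$.
\end{proof}

For $\delta\le1/200$ and $k\ge2J/\delta$, Corollary~\ref{cor:LM} guarantees
convergence to every eigenvalue of modulus at least $\rho e^\delta$ as soon as
$p>2.3\,J/\delta^2$. By Theorem~\ref{th:fail}(b), the constant $2.3$ cannot be
replaced by one below $1/1300$, even for normal matrices, arbitrarily large $k$
and almost every starting vector. These are worst-case thresholds, and much
smaller values of $k$ and $p$ may be enough for a given problem.

\end{document}
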